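\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{{\mathbb E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent Proof.\quad}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\bf Counting formulas for magic squares from the moments of Gaussian permanents}

\begin{quote}
Abstract: The moments of the permanent of a complex Gaussian matrix are weighted counts of magic squares. Their asymptotic form is determined uniformly in the size of the matrix and the order of the moment, which proves Nezami's moment growth conjecture. An asymptotic formula follows for the number of ways to write a random magic square as a sum of permutation matrices. It also follows that alternately shuffling the rows and columns of a large array mixes it in exactly four rounds.
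\end{quote}

\section{Introduction}

Many random matrix averages count non-negative integer matrices with prescribed row and column sums. The basic example concerns magic squares, that is, $n\times n$ non-negative integer matrices whose rows and columns all sum to $k$. Diaconis and Gamburd \cite{DG} showed that their number is the $2n$th absolute moment of the $k$th secular coefficient of a large Haar unitary matrix. Forrester and Gamburd \cite{FG} derived this formula and many variants by expanding a generating function for matrices and recognizing its coefficients as averages. An identity of this kind replaces a sum over magic squares by an integral with a non-negative integrand. We use such a replacement to evaluate a weighted count whose individual terms appear to be out of reach.

For a magic square $A$, let $p(A)$ be the number of ordered $k$-tuples of permutation matrices with sum $A$, and put $A!=\prod A_{ij}!$. Let $G$ be an $n\times n$ matrix of independent standard complex Gaussians. We have $(\per G)^k=\sum_Ap(A)\prod G_{ij}^{A_{ij}}$, and distinct monomials are orthogonal, so
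\begin{equation}\label{count}
\E|\per G|^{2k}=\sum_A p(A)^2A!.
\end{equation}
Motivated by boson sampling \cite{AA}, Nezami \cite{Ne} studied these moments through the ratio
\begin{equation}
R_{n,k}=\frac{N!}{n!^{2k}\,k!^{2n}}\,\E|\per G|^{2k},\qquad N=nk .
\end{equation}
He proved that $R_{n,k}=R_{k,n}\ge1$, improved the constant in the lower bound, and conjectured that $R_{n,k}$ is bounded for $n,k\ge3$. The restriction is needed, since $\E|\per G|^4=n!(n+1)!$ gives $R_{n,2}\sim\sqrt{n/\pi}$. We know of no earlier upper bound of the conjectured order that is uniform in both parameters. We prove the conjecture in the sharper form
\begin{equation}\label{main}
R_{n,k}=(1-d^{-2})^{-d^2/2}+o(1),\qquad d=\min(n,k)-1\ge2,
\end{equation}
as $N\to\infty$, with no condition on the relative size of $n$ and $k$. In particular $R_{n,k}\to\sqrt e$ when both parameters grow.

The ratio $R_{n,k}$ is the second moment of the likelihood ratio between two models of a random magic square. These are the permutation model and the configuration model of a $k$-regular bipartite multigraph. For fixed degree, such models were compared by Janson \cite{Ja} and by Molloy, Robalewska, Robinson and Wormald \cite{MRRW}, through the second moment of the number of 1-factorizations of a cubic graph. Formula (\ref{main}) allows the comparison to be made for degrees growing at any rate.

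The same ratio governs the square lattice shuffle. Here $N$ cards lie in an $n\times k$ array. In odd rounds each row is shuffled uniformly and independently, and in even rounds each column. H{\aa}stad \cite{Ha} proved that a bounded number of rounds mixes a square array, and to our knowledge the least such number has not been determined. (Row and column decompositions also appear in recent work on the Thorp shuffle \cite{OA}.) We show that as $n,k\to\infty$ the total variation distance from uniform after two, three and four rounds tends respectively to
\begin{equation}
1,\qquad \operatorname{erf}(1/4)=0.276\ldots,\qquad 0 .
\end{equation}

Section \ref{s2} gives the probabilistic meaning of (\ref{count}). In Section \ref{s3} the largest singular value of $G$ is separated from the average, and Section \ref{s4} bounds the permanent near to, and far from, the matrices of rank one. Formula (\ref{main}) is proved in Section \ref{s5}. The consequences for random magic squares and for the shuffle are drawn in Sections \ref{s6} and \ref{s7}. Throughout, $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ is the Frobenius norm. The letters $C,c$ denote positive constants, which are absolute unless $n$ is being held fixed.

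\section{Two measures on magic squares}\label{s2}

Define
\begin{equation}
P(A)=\frac{k!^{2n}}{N!\,A!},\qquad Q(A)=\frac{p(A)}{n!^k},\qquad L(A)=\frac{Q(A)}{P(A)} .
\end{equation}
Thus $Q$ is the law of a sum of $k$ independent uniform permutation matrices, and $P$ is the Fisher--Yates distribution (see e.g.~\cite{DS}). Both arise from the action of $S_N$ on an array with $n$ rows and $k$ columns. For $g\in S_N$, let $A(g)_{ij}$ count the cells of row $i$ that $g$ sends to row $j$. The level sets of $g\mapsto A(g)$ are the double cosets of the subgroup preserving every row, and they have sizes $k!^{2n}/A!$. Hence $A(g)$ has law $P$ when $g$ is uniform on $S_N$. It has law $Q$ when $g$ is uniform on the subgroup preserving every column.

Regard the uniform measures $\Pi_r,\Pi_c$ on these two subgroups as elements of the group algebra. In a unitary representation they act as the orthogonal projections onto the invariant vectors. The law $\nu_j$ of the shuffle after $j$ rounds is an alternating product of $j$ such factors. Put $K=\Pi_r\Pi_c\Pi_r$. Any real measure $\nu$ satisfies $N!\sum_g\nu(g)^2=\Tr\nu\nu^*$, with the trace taken in the regular representation, so
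\begin{equation}\label{chi}
\chi_j^2:=N!\sum_g\nu_j(g)^2-1=\Tr K^{j-1}-1\qquad(j\ge2).
\end{equation}
The measure $\nu_3=K$ is constant on double cosets and gives $A(g)$ the law $Q$. Its density with respect to the uniform measure is therefore $L(A(g))$. Comparing with (\ref{count}), we recover Nezami's symmetry in the following form.

\begin{prop}\label{p1}
We have $R_{n,k}=\E_PL^2=\Tr K^2=\Tr(\Pi_r\Pi_c)^2$. In particular $R_{n,k}=R_{k,n}$.
\end{prop}

In view of this symmetry we assume $3\le n\le k$ until the end of Section \ref{s5}.

\section{Separation of the largest singular value}\label{s3}

Let $x$ be the largest eigenvalue of $GG^*$. Splitting off the corresponding term of the singular value decomposition, write
\begin{equation}
G=\frac{\sqrt x}{n}\,(uv^T+Y),\qquad Y=\frac n{\sqrt x}\,W,\qquad \|u\|^2=\|v\|^2=n ,
\end{equation}
where $W$ lies in the space $V=\{W:u^*W=0,\ W\bar v=0\}$ of dimension $(n-1)^2$. The vectors $u,v$ can be taken independent and uniform on their sphere. The ordered eigenvalues of $GG^*$ have density $\prod_{i<j}(x_i-x_j)^2e^{-\sum x_i}/\prod_{j<n}j!^2$ (see e.g.~\cite{Fo}). Comparing this density for sizes $n$ and $n-1$ shows that, given $u$ and $v$, the pair $(x,W)$ has density
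\begin{equation}\label{dens}
\frac{x^{2n-2}e^{-x}}{(n-1)!^2}\,D,\qquad D=\det(I-YY^*/n^2)^2\,{\bf 1}_{\|Y\|<n},
\end{equation}
with respect to $dx$ times the standard complex Gaussian measure on $V$. Note that $0\le D\le1$.

Multiplying rows and columns by phases does not change $|\per G|$. We may thus take all $u_i,v_i$ positive, with $(u_i^2)$ and $(v_i^2)$ uniform on the simplex $\sum y_i=n$. Put $\tilde u_i=\max(u_i,\frac12)$, $\tilde v_i=\max(v_i,\frac12)$ and
\begin{equation}
F(Y)=\frac{\per(uv^T+Y)}{n!\prod_i\tilde u_i\tilde v_i},\qquad
\delta=\sum_i(u_i-1)^2+\sum_i(v_i-1)^2 .
\end{equation}
We absorb the large factors of $|\per G|^{2k}$ into a new probability measure ${\mathbb P}_*$. Under it $x,u,v$ are independent, and $x$ has the gamma law of shape $N+2n-1$. The vector $(u_i^2)$ has density proportional to $\prod\tilde u_i^{2k}$ on the simplex, and likewise for $v$. Given these, $W$ is standard Gaussian on $V$.

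\begin{prop}\label{p2}
Let $\beta$ be the ratio of the integrals of $\prod\tilde u_i^{2k}$ and $\prod u_i^{2k}$ over the simplex. Then
\begin{equation}\label{exact}
R_{n,k}=\kappa\beta^2\,\E_*\big[D|F|^{2k}\big],\qquad
\kappa=\prod_{j=1}^{n-1}\Big(1+\frac{n-1}{N+j}\Big)\le e .
\end{equation}
The same formula, with an indicator inserted, gives the contribution to $R_{n,k}$ of any event defined by $x,\delta,\|Y\|,\|Y\|_F$. Moreover $\beta\to1$ as $k\to\infty$, uniformly in $n\le k$, and
\begin{equation}\label{delta}
\E_*e^{k\delta/6}\le e^{Cn}.
\end{equation}
\end{prop}

\pf We have $|\per G|^{2k}=x^Nn^{-2N}n!^{2k}\prod(\tilde u_i\tilde v_i)^{2k}|F|^{2k}$. By the Dirichlet integral, the mean of $\prod u_i^{2k}$ over the simplex is $n^N(n-1)!\,k!^n/(N+n-1)!$. With (\ref{dens}) this gives (\ref{exact}), where $\kappa=N!(N+2n-2)!/(N+n-1)!^2$.

For $y>0$ put $\phi(y)=y^ke^{-k(y-1)}$ and $\tilde\phi(y)=\max(y,\frac14)^ke^{-k(y-1)}$. The exponential factors have product 1 on the simplex, so $\beta=\tilde\phi^{*n}(n)/\phi^{*n}(n)$. Let $J=\int\phi$, which is of order $k^{-1/2}$. Stirling's formula and $n\le k$ give
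\[
\phi^{*n}(n)=J^n\,\frac{kN^{N+n-1}e^{-N}}{(N+n-1)!}\ge cJ^{n-1}n^{-1/2}.
\]
The difference $\tilde\phi-\phi$ is supported on $[0,\frac14]$ and lies between $0$ and $e^{-k/3}$. Hence
\[
0\le\beta-1\le Cn^{3/2}e^{-k/3}(1+e^{-k/3}/J)^{n-1}\to0 .
\]
Finally $\tilde\phi(y)\le\exp(-k(\sqrt y-1)^2/3)$ for all $y$. The function $\tilde\phi(y)\exp(k(\sqrt y-1)^2/6)$ is therefore at most 1 and has integral at most $CJ$. Its $n$-fold convolution is at most $(CJ)^{n-1}$, and (\ref{delta}) follows.
\epf

Since $\beta\to1$, the law of $(u_i^2/n)$ under ${\mathbb P}_*$ is at total variation distance $o(1)$ from the Dirichlet law with all parameters $k+1$.

\section{Bounds for the permanent}\label{s4}

Permanents of matrices close to the matrix of ones have been approximated by McCullagh \cite{Mc} and, more recently, by Li \cite{Li}. Because $F$ is raised to the power $2k$, we need to control it to order $1/k$, for complex and unbounded $Y$. A bound up to a constant factor will be enough, provided it holds on a large complex domain. We obtain one by writing $F$ as an average.

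Take independent signs $\tau_i$ with mean $u_i/\tilde u_i$, and independent angles $\theta_i$ with density $(1+\cos\theta)/2\pi$. Put $\zeta_i=2\tau_ie^{\sqrt{-1}\,\theta_i}/\tilde u_i$. Then $|\zeta_i|\le4$ and
\begin{equation}\label{umbral}
\tilde u_i\,\E\tau_i=u_i,\qquad \tilde u_i\,\E\tau_i\zeta_i=1,\qquad \E\tau_i\zeta_i^j=0\quad(j\ge2).
\end{equation}
Let $\tau_i',\zeta_i'$ be an independent family built in the same way from $v$. Set $\tau=\prod\tau_i\tau_i'$, $\xi=\zeta-u$ and $\xi'=\zeta'-v$. The mean $\mu=\E\xi$ has entries $u_i/\tilde u_i^2-u_i$, so $|\mu_i|\le3|u_i-1|$, and similarly for $\mu'=\E\xi'$.

We use the Khintchine and Hanson--Wright inequalities (see e.g.~\cite{RV}) in the following form. If $X,X'$ are independent vectors with independent centred entries bounded by 8, then for $m\ge1$
\[
\|a^TX\|_{L^m}\le C\sqrt m\,\|a\|,\qquad \|X^TTX'\|_{L^m}\le C(\sqrt m\,\|T\|_F+m\|T\|).
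\]
The complex case follows from the real one by taking real and imaginary parts. Applied to $\xi-\mu$ and $\xi'-\mu'$, these inequalities give, for every matrix $T$,
\begin{equation}\label{HW}
\|\xi^TT\xi'\|_{L^m}\le C\big(\sqrt m\,\|T\|_F+(m+\delta)\|T\|\big).
\end{equation}

\begin{prop}\label{p3}
For $Y\in V$ we have $F=\sum_{m=0}^nF_m$, where
\begin{equation}\label{rep}
F_m(Y)=\frac{(n-m)!}{n!\,m!}\,\E\big[\tau(\xi^TY\xi')^m\big].
\end{equation}
Here $|F_0|\le1$ and $|F_1(Y)|\le5\delta\|Y\|_F/n$. There are absolute constants $\epsilon_0>0$ and $C_0\ge1$ such that
\begin{equation}\label{bound}
|F(Y)|\le C_0\exp\Big(C_0\frac{\|Y\|_F^2}{n^2}+C_0\frac{\delta\|Y\|}n\Big)\qquad\text{for }Y\in V,\ \|Y\|\le\epsilon_0n .
\end{equation}
\end{prop}

\pf Sorting the terms of the permanent by the rows and columns in which $Y$ is used,
\[
\per(uv^T+Y)=\sum_m(n-m)!\sum_{|I|=|I'|=m}\per Y_{I,I'}\prod_{i\notin I}u_i\prod_{j\notin I'}v_j .
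\]
By (\ref{umbral}) the inner sum is $\prod\tilde u_i\tilde v_i\cdot\E[\tau(\zeta^TY\zeta')^m]/m!$. On $V$ we have $\zeta^TY\zeta'=\xi^TY\xi'$, which proves (\ref{rep}). The bound on $F_0$ is clear. Also $F_1=a^TYa'/n$ with $|a_i|\le|1-u_i^2|/\tilde u_i\le3|u_i-1|$, and similarly for $a'$, which gives the bound on $F_1$.

Now use (\ref{HW}) and $n!/(n-m)!\ge(n/e)^m$ to obtain
\[
|F(Y)|\le\sum_{m\ge0}\frac1{m!}\bigg[\Big(\frac{C\sqrt m\,\|Y\|_F}n\Big)^m+\Big(\frac{Cm\|Y\|}n\Big)^m+\Big(\frac{C\delta\|Y\|}n\Big)^m\bigg].
\]
The first series is at most $C\exp(C\|Y\|_F^2/n^2)$. The second is at most 2 if $\|Y\|/n$ is small enough, and the third is $\exp(C\delta\|Y\|/n)$.
\epf

When $u_i,v_i\ge\frac12$ for all $i$, the signs all equal 1, and (\ref{rep}) gives
\begin{equation}\label{low}
F_0=1,\qquad F_1=\frac{\mu^TY\mu'}n,\qquad F_2=\frac{\Tr(Y^T\Sigma Y\Sigma')}{2n(n-1)} .
\end{equation}
Here $\mu_i=u_i^{-1}-u_i$, so that $\mu\perp u$, and $\Sigma=\E\xi\xi^T=\mu\mu^T-\operatorname{diag}(u_i^{-2})$. Thus $\|\Sigma+I\|_F\le C(\delta+\sqrt\delta)$. The same statements hold for $\mu'$ and $\Sigma'$.

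Far from rank one a cruder bound suffices. It involves the complete symmetric function $h_n$ of the singular values, which is an inverse secular coefficient in the terminology of \cite{FG}. Gaussian integrals are used to bound permanents in a similar way in \cite{HN}.

\begin{prop}\label{p4}
Fix $\epsilon>0$. The contribution of the event $\|Y\|>\epsilon n$ to $R_{n,k}$ tends to zero as $n\to\infty$, uniformly in $k\ge n$.
\end{prop}

\pf Write $G=U_1\Delta U_2$, where $\Delta=\operatorname{diag}(\sigma_1\ge\dots\ge\sigma_n)$ holds the singular values, and let $g$ be a standard complex Gaussian vector. Wick's formula gives
\[
\per G=\E_g\prod_i(U_1\Delta^{1/2}g)_i\,(U_2^T\Delta^{1/2}\bar g)_i .
\]
By the inequality of arithmetic and geometric means,
\[
|\per G|\le n^{-n}\,\E_g\Big(\sum_j\sigma_j|g_j|^2\Big)^n=\frac{n!}{n^n}\,h_n(\sigma).
\]
Put $t=\sigma_1+n^{-1/4}\|G\|_F$. Since $\sum\sigma_j\le\sqrt n\,\|G\|_F$,
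\[
h_n(\sigma)\le t^n\prod_j(1-\sigma_j/t)^{-1}\le t^n\exp\Big(\frac{\sum\sigma_j}{t-\sigma_1}\Big)\le t^ne^{n^{3/4}} .
\]
The event in question is $\sigma_2>\epsilon\sigma_1$. On it
\[
t\le H(G):=\Big(\frac{\sigma_1^2+\sigma_2^2}{1+\epsilon^2}\Big)^{1/2}+n^{-1/4}\|G\|_F .
\]
The function $H$ has Lipschitz constant $\ell=(1+\epsilon^2)^{-1/2}+n^{-1/4}$ and mean $O(n^{3/4})=o(\sqrt N)$. Gaussian concentration gives ${\mathbb P}(H>\E H+r)\le e^{-r^2/\ell^2}$, and so
\[
\|H\|_{L^{2N}}\le\E H+\ell\,N!^{1/2N}=(\ell+o(1))\sqrt{N/e}.
\]
Using $k!\ge(k/e)^k$ and $N!\le e\sqrt N(N/e)^N$, the contribution is at most
$e\sqrt N\,e^{2kn^{3/4}}(\ell+o(1))^{2N}$. This tends to zero, because $kn^{3/4}=o(N)$ and $\ell$ has a limit less than 1.
\epf

\section{Asymptotic form of the moments}\label{s5}

The main case is that of growing $n$. Cauchy's estimates turn (\ref{bound}) into a gradient bound, and Gaussian concentration then controls the high power of $F$. We use the Maurey--Pisier inequality \cite{Pi}: a real Lipschitz function $h$ of a standard real Gaussian vector satisfies
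\begin{equation}\label{MP}
\E e^{h-\E h}\le\E\exp\big(\tfrac{\pi^2}8\|\nabla h\|^2\big).
\end{equation}

\begin{prop}\label{p5}
As $n\to\infty$ we have $R_{n,k}\to\sqrt e$, uniformly in $k\ge n$.
\end{prop}

\pf Passing to a subsequence, we may suppose that $n/k\to\alpha\in[0,1]$. Then $\kappa\beta^2\to e^\alpha$. Put $\epsilon=\min(\epsilon_0/2,1/(24C_0))$. For an absolute constant $M\ge3$, to be chosen, let
\[
\Omega=\{\|Y\|\le\epsilon n,\ \ \|Y\|_F\le Mn,\ \ \delta\le M,\ \ x\ge N/2\}.
\]

\medskip\noindent
{\it The complement of $\Omega$.} By Proposition \ref{p4} we need only consider $\|Y\|\le\epsilon n$. There (\ref{bound}) gives
\begin{equation}\label{crude}
|F|^{2k}\le C_0^{2k}\exp\big(2C_0k\|Y\|_F^2/n^2+k\delta/12\big).
\end{equation}
Since $\|Y\|_F^2\le\epsilon^2n^3$, the first term of the exponent is at most $N/12$. Also ${\mathbb P}_*(x<N/2)\le e^{-N/6}$. By (\ref{delta}), the event $x<N/2$ thus contributes at most $e^{-N/12+O(k)}$ to $\E_*[D|F|^{2k}]$.

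Suppose next that $x\ge N/2$, so that $k\|Y\|_F^2/n^2\le2\|W\|_F^2/n$. If $\|Y\|_F>Mn$ or $\delta>M$, we may multiply the right side of (\ref{crude}) by $\exp(k(\|Y\|_F^2/n^2+\delta-M)/12)\ge1$. The variables $\|W\|_F$ and $\delta$ are independent, and $\E_*e^{C\|W\|_F^2/n}\le e^{2Cn}$ for large $n$. With (\ref{delta}), this part contributes at most $e^{Ck-kM/12}$, where $C$ does not depend on $M$. We fix $M$ so large that this tends to zero.

\medskip\noindent
{\it Uniform integrability on $\Omega$.} Condition on $x,u,v$, with $x\ge N/2$ and $\delta\le M$. Let ${\cal K}$ be the convex set of $Y\in V$ with $\|Y\|\le\epsilon n$ and $\|Y\|_F\le Mn$. By (\ref{bound}), the polynomial $F$ is bounded by a constant at all points of $V$ within Frobenius distance $\epsilon n$ of ${\cal K}$. Cauchy's estimates therefore bound its second derivatives on ${\cal K}$, in any two unit directions, by $C/n^2$. Using the bound on $F_1$,
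\[
\|\nabla F(Y)\|_F\le5\delta/n+C\|Y\|_F/n^2\qquad(Y\in{\cal K}).
\]

Let $\varpi$ be the nearest point projection of $V$ onto ${\cal K}$. It is 1-Lipschitz, fixes $0$, and commutes with multiplication by a phase. Define
\[
h(W)=k\big(F(\varpi(nW/\sqrt x))-F(0)\big).
\]
Averaging over the phase of $W$ shows that $h$ has mean zero, because $F$ is holomorphic. From $n^2/x\le2n/k$ and $\delta\le M$ we get
\[
\|\nabla h\|^2\le C\big(k\delta/n+\|W\|_F^2/n^2\big).
\]
On $\Omega$ we have $|F|^{4k}\le e^{4|h|}$, since $|F(0)|\le1$. Apply (\ref{MP}) to $\pm8\operatorname{Re}h$ and $\pm8\operatorname{Im}h$. As $\E_*e^{C\|W\|_F^2/n^2}=O(1)$, the conditional expectation of $|F|^{4k}{\bf1}_\Omega$ is at most $Ce^{Ck\delta/n}$ for large $n$. Jensen's inequality and (\ref{delta}) then give
\begin{equation}\label{UI}
\E_*\big[|F|^{4k}{\bf1}_\Omega\big]\le C\big(\E_*e^{k\delta/6}\big)^{6C/n}=O(1).
\end{equation}

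\medskip\noindent
{\it The limit in distribution.} In ${\mathbb P}_*$-probability we have $x/N\to1$, $\|W\|=O(\sqrt n)$ and $\|W\|_F^2/n^2\to1$. It follows that $D\to e^{-2\alpha}$. Representing the Dirichlet law by independent gamma variables shows that, again in probability,
\[
\max_i|u_i-1|\to0,\qquad \sum_i(u_i^2-1)^2\sim\|\mu\|^2\sim n/k,
\]
and likewise for $v$. Hence ${\mathbb P}_*(\Omega)\to1$, and we may condition on values of $x,u,v$ with these properties, for which (\ref{low}) holds.

Let $\Pi_u,\Pi_v$ project onto $u^\perp,v^\perp$, and let $\hat\xi,\hat\xi'$ be independent copies of $\xi,\xi'$. From (\ref{rep}) and Wick's formula,
\[
\E_W|F_m|^2=\Big(\frac{n^2}x\Big)^m\frac{(n-m)!^2}{n!^2\,m!}\;
\E\big(\xi^T\Pi_u\overline{\hat\xi}\,\big)^m\;\E\big(\xi'^T\Pi_v\overline{\hat\xi'}\,\big)^m .
\]
The argument for (\ref{HW}) bounds each of the last two factors by $(C\sqrt{mn})^m$ when $1\le m\le n$. Thus $\E_W|F_m|^2\le(C/k)^m$, and $k\sum_{m\ge3}F_m\to0$ in $L^2$.

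Since $\|\Sigma\otimes\Sigma'-I\|_F=O(\sqrt n)$, the quadratic form $\Tr(W^T\Sigma W\Sigma')$ differs from $\Tr W^TW$ by $O(\sqrt n)$ in $L^2$. Let $w_{ab}$ be the entries of $W$ in real orthonormal bases of $u^\perp$ and $v^\perp$ whose first vectors point along $\mu$ and $\mu'$. These entries are independent standard complex Gaussians, and (\ref{low}) gives, in probability,
\[
k(F-1)=\sqrt\alpha\,w_{11}+\frac1{2n}\sum_{a,b=1}^{n-1}w_{ab}^2+o(1).
\]
By the central limit theorem this converges in law to a circular complex Gaussian $X$ with $\E|X|^2=\alpha+\frac12$. Therefore $D|F|^{2k}{\bf1}_\Omega$ converges in law to $e^{-2\alpha+2\operatorname{Re}X}$. By (\ref{UI}) the means converge as well, and (\ref{exact}) yields
\[
R_{n,k}\to e^{\alpha}\cdot e^{-2\alpha}\cdot e^{\alpha+1/2}=\sqrt e .
\]
\epf

For fixed $n$ we use Laplace's method. The maxima are located by a theorem of Carlen, Lieb and Loss \cite{CLL}. It states that $|\per G|$ is at most $n!/n^{n/2}$ times the product of the Euclidean norms of the rows. For $n\ge3$ and non-zero rows, equality requires that $G$ have rank one and that the entries within each row have a common modulus. Consequently
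\begin{equation}\label{CLL}
|\per G|\le n!\,(\|G\|_F/n)^n,
\end{equation}
with equality for $G\ne0$ only when $Y=0$ and $\delta=0$.

\begin{prop}\label{p6}
For fixed $n\ge3$ and $k\to\infty$ we have $R_{n,k}\to(1-(n-1)^{-2})^{-(n-1)^2/2}$.
\end{prop}

\pf Put $q=\|Y\|_F^2+\delta$ and fix a small $\rho>0$. By homogeneity and compactness, (\ref{CLL}) improves by a constant factor $1-c$ on the event $q>\rho$. As $\E\|G\|_F^{2N}=(N+n^2-1)!/(n^2-1)!$, this event contributes to $R_{n,k}$ at most $(1-c)^{2k}$ times a power of $k$.

For $q\le\rho$, formula (\ref{low}) gives
\[
2k\log|F|=\frac Nx\,\frac{\operatorname{Re}\Tr W^TW}{n-1}+O(kq^{3/2}),\qquad
kq=\frac{nN}x\|W\|_F^2+k\delta .
\]
In particular $|F|^{2k}\le e^{C\rho k}$, with $C$ independent of $\rho$. The event $x<0.9N$ has probability at most $e^{-ck}$, so it is negligible if $\rho$ is small. On the remaining set, again for small $\rho$,
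\[
|F|^{2k}\le\exp\big(0.6\|W\|_F^2+k\delta/9\big).
\]
The right side is bounded in $L^{3/2}$ by (\ref{delta}). In probability $x/N\to1$, $D\to1$ and $kq^{3/2}\to0$, while $\kappa\beta^2\to1$. So the limit of $R_{n,k}$ is $\E\exp(\operatorname{Re}\sum w_{ab}^2/(n-1))$. Each of the $(n-1)^2$ entries contributes a factor $(1-(n-1)^{-2})^{-1/2}$.
\epf

Every sequence of pairs $3\le n\le k$ with $N\to\infty$ has a subsequence covered by Proposition \ref{p5} or \ref{p6}. Also $(1-d^{-2})^{-d^2/2}$ decreases from $16/9$ to $\sqrt e$ as $d$ increases from 2. Together with Proposition \ref{p1} this settles the conjecture.

\begin{cor}\label{c1}
Formula (\ref{main}) holds. In particular there is an absolute constant $C$ such that, for all $n,k\ge3$,
\[
\frac{n!^{2k}k!^{2n}}{(nk)!}\le\E|\per G|^{2k}\le C\,\frac{n!^{2k}k!^{2n}}{(nk)!}.
\]
\end{cor}

We remark that $R_{n,k}<2$ for all but finitely many of these pairs. The proof does not give a numerical constant valid for every pair.

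\section{Relationship to random magic squares}\label{s6}

Corollary \ref{c1} and the Cauchy--Schwarz inequality show that $Q({\cal E})\le C\sqrt{P({\cal E})}$ for every set ${\cal E}$ of magic squares, whenever $n,k\ge3$. The value $\sqrt e$ gives more, because a single statistic accounts for all of it. This is the principle behind small subgraph conditioning \cite{Ja}. Put
\[
S=\sum_{i,j}\binom{A_{ij}}2,\qquad
Z=\frac{\sqrt2}k\bigg(S-n\binom k2\frac{k-1}{N-1}\bigg).
\]

\begin{prop}\label{p7}
Let $n,k\to\infty$ in any manner. Under $P$ the variable $Z$ is asymptotically standard normal, and
\begin{equation}\label{pA}
p(A)=\frac{n!^k\,k!^{2n}}{N!\,A!}\exp\Big(\frac Z{\sqrt2}-\frac14+o(1)\Big),
\end{equation}
where the error tends to zero in probability. The measures $P$ and $Q$ are mutually contiguous, and their total variation distance tends to $\operatorname{erf}(1/4)$.
\end{prop}

\pf We find the limit law of $Z$ under each measure by the method of moments.

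Under $Q$, write $A$ as the sum of the matrices of $\pi_1,\dots,\pi_k$. Then $S-\binom k2=\sum_{a<b}\psi(\pi_a^{-1}\pi_b)$, where $\psi$ is the number of fixed points minus one. The $m$th moment is a sum over loopless multigraphs with $m$ labelled edges on $\{1,\dots,k\}$. Each term is bounded in terms of $m$, by H\"older's inequality, and vanishes if some vertex has degree one. Multigraphs with fewer than $m$ non-isolated vertices contribute $O(k^{m-1})$. The others are disjoint unions of cycles. Since $\psi$ is an irreducible character of degree $n-1$, a cycle of length $l$ has expectation $(n-1)^{2-l}$. Only unions of double edges survive, so $S-\binom k2$ is asymptotically normal with mean zero and variance $k^2/2$. As
\[
\binom k2-n\binom k2\frac{k-1}{N-1}=\binom k2\frac{n-1}{N-1}\sim\frac k2,
\]
the variable $Z$ converges under $Q$ to a normal law with mean $1/\sqrt2$ and variance 1.

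Under $P$, take $A=A(g)$ with $g$ uniform. For distinct cells $y,z$, let $\Theta_{yz}$ be the indicator that they share a row, minus $(k-1)/(N-1)$. Put $\Theta_{yy}=0$. Each row of $\Theta$ has sum zero and absolute sum at most $2k$, and
$kZ/\sqrt2=\frac12\sum_{y,z}\Theta_{yz}\Theta_{gy,gz}$.

A set partition $\omega$ of the $2m$ ends of $m$ labelled edges defines a multigraph, with $|\omega|$ vertices and, say, $c(\omega)$ components. Let $t(\omega)$ be the sum, over all maps from its vertices to the cells, of the product of $\Theta$ over its edges. Let $t^\circ(\omega)$ be the same sum over injective maps. Then
\[
\E_P(kZ/\sqrt2)^m=2^{-m}\sum_\omega\frac{(N-|\omega|)!}{N!}\,t^\circ(\omega)^2 .
\]
By M\"obius inversion, $t^\circ(\omega)$ is $t(\omega)$ plus a fixed linear combination of the $t(\omega')$ with $\omega'$ strictly coarser than $\omega$. Now $t(\omega')=0$ if the multigraph has a loop or a vertex of degree one. Otherwise $|\omega'|\le m$ and $2c(\omega')\le|\omega'|$. Summing along a spanning forest and using $|\Theta_{yz}|\le1$ gives $t(\omega')=O(n^{c(\omega')}k^{|\omega'|})$. Hence
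\[
t(\omega')^2N^{-|\omega|}=O\big(n^{2c(\omega')-|\omega'|}\,k^{|\omega'|}\,N^{|\omega'|-|\omega|}\big).
\]
This is $o(k^m)$ unless $\omega'=\omega$ is a disjoint union of double edges. For even $m$ there are $2^{m/2}(m-1)!!$ such partitions, each with $t(\omega)=\|\Theta\|_F^m\sim(Nk)^{m/2}$. So $Z$ is asymptotically standard normal under $P$.

Let ${\cal N}$ be standard normal and put $\Lambda(z)=e^{z/\sqrt2-1/4}$. Then $\E\Lambda({\cal N})^2=\sqrt e$. For bounded continuous $f$, the two limit laws and (\ref{main}) give
\[
\E_P(L-f(Z))^2=R_{n,k}-2\E_Qf(Z)+\E_Pf(Z)^2\to\E(\Lambda({\cal N})-f({\cal N}))^2 .
\]
Taking $f=\min(\Lambda,r)$ and letting $r\to\infty$ shows that $L-\Lambda(Z)\to0$ in $P$-probability. This is (\ref{pA}). The limit of $L$ is positive with mean one, which gives mutual contiguity. As $L$ is bounded in $L^2$, the total variation distance $\frac12\E_P|L-1|$ tends to $\frac12\E|\Lambda({\cal N})-1|=\operatorname{erf}(1/4)$.
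\epf

The number $p(A)A!$ counts the proper $k$-edge-colourings of the bipartite multigraph with adjacency matrix $A$. Thus (\ref{pA}) is an asymptotic formula for the number of ordered 1-factorizations in the configuration model, at every growing degree. It concerns typical $A$ only. It does not apply to the matrix of ones, for which $p(A)$ is the number of Latin squares.

\section{Relationship to the square lattice shuffle}\label{s7}

By (\ref{chi}), later rounds of the shuffle are governed by higher powers of $K$. We have bounded $\Tr K^2$, and the non-trivial eigenvalues of $K$ have large multiplicity. As in the argument of Sarnak and Xue \cite{SX}, these two facts force the eigenvalues to be small.

\begin{prop}\label{p8}
For fixed $j\ge4$, uniformly in $n,k\ge3$,
\[
\chi_j^2=\frac{N-3}{2N^{j-2}}+O\big(N^{-3(j-3)/2}\big).
\]
\end{prop}

\pf The operator $K$ is positive semi-definite, and each irreducible representation occurs in the regular one with multiplicity equal to its dimension. The trivial representation contributes 1 to $\Tr K^{j-1}$.

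Consider real functions on ordered pairs of distinct cells. One that is invariant under the row subgroup has the form $b(i,i')$, where $i,i'$ are the rows of the two cells. One that is invariant under the column subgroup has the form $a(l,l')$, in terms of their columns. The inner product of two such functions is
\begin{equation}\label{ip}
\sum_{i,i'}b(i,i')\sum_{l,l'}a(l,l')-\Tr b\,\Tr a .
\end{equation}
The antisymmetric functions carry the representations $(N-1,1)$ and $(N-2,1,1)$. For them (\ref{ip}) vanishes, so $K=0$ on both.

The symmetric functions with zero sum at every cell carry $(N-2,2)$, of dimension $N(N-3)/2$. For them $\sum b=\Tr b/k$ and $\sum a=\Tr a/n$, so (\ref{ip}) is a multiple of $\Tr b\,\Tr a$. Hence $K$ has rank one here. Its eigenvalue is the squared correlation between the events that two distinct random cells share a row and that they share a column. These events are disjoint, with probabilities $(k-1)/(N-1)$ and $(n-1)/(N-1)$, and the eigenvalue is $1/N$. This gives the main term.

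The conjugates of the four partitions considered so far have more than $n$ rows. By Young's rule they have no vector invariant under the row subgroup, so $K=0$ on them. For large $N$, every other irreducible representation has dimension at least $N(N-1)(N-5)/6$, by a theorem of Rasala \cite{Ra}. Since $\Tr K^2\le C$ by Corollary \ref{c1}, every eigenvalue of $K$ on these representations is $O(N^{-3/2})$. Their total contribution to $\Tr K^{j-1}$ is therefore $O(N^{-3(j-3)/2})\Tr K^2$.
\epf

The total variation distance after $j$ rounds is at most $\frac12\chi_j$. After three rounds it equals the distance between $P$ and $Q$, by Section \ref{s2}. After two rounds the law is supported on at most $k!^nn!^k$ permutations, which is a fraction $e^{-N+o(N)}$ of $S_N$ when $n,k\to\infty$. Combining these facts gives the number of rounds.

\begin{cor}
As $n,k\to\infty$, the total variation distance of the shuffle from the uniform distribution tends to $1$ after two rounds and to $\operatorname{erf}(1/4)$ after three. After four rounds it is $O(N^{-1/2})$, uniformly in $n,k\ge3$.
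\end{cor}

\end{document}
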